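\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\hZ}{\hat{\mathbf{Z}}}

\begin{document}

\title{\bf Bayesian Record Linkage With Arbitrary Loss Parameters and Any Number of Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Point estimates in Bayesian record linkage are commonly obtained by thresholding posterior match probabilities. The theorems that justify this, due to Sadinle and Stringham, cover two files and a restricted range of loss parameters. We remove both restrictions. We give a closed-form randomized estimate whose expected loss is within an explicit factor $\sigma$ of the minimum, and show that no rule treating records one at a time has a smaller factor, even for two files. We also give a polynomial-time estimate with an explicit factor $\rho\le 2$, and show that any smaller factor is NP-hard to achieve when the number of files is unrestricted. This step uses the recent proof of the Unique Games Conjecture. Finally, for each fixed number of files we determine the loss parameters at which the exact Bayes estimate is tractable. With four or more files, they are exactly those at which the threshold rule is always optimal.
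\end{abstract}

\section{Introduction}

A Bayesian record linkage model produces a distribution over matchings, while an applied researcher usually needs a single linked dataset. A standard way to obtain one is to minimize the posterior expectation of the loss of \cite{sad}. This loss charges $a=\lambda_{FNM}$ for missing a match, $b=\lambda_{FM1}$ for linking a record that has no match, and $c=\lambda_{FM2}$ for linking a record to the wrong partner. Sadinle showed that the minimizer is given by a threshold rule if $b\ge a$ and $c\ge a+b$. Theorem 1 of \cite{str} weakens the second condition to $c\ge(3a+b)/2$.

Two limitations remain. First, the conditions exclude natural choices, including equal costs and every choice in which a missed match is the most serious error. No closed form is then offered, and one must solve an assignment problem. Second, the theorems concern two files, whereas historical studies often follow one cohort through several censuses. Even the reduction to an assignment problem is then unavailable.

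In this paper, we allow all positive loss parameters and any number of files. An elementary calculation extends the threshold rule to $b\ge a$, $c\ge 2a$. Our subject is what can be done outside that region. We show that a random threshold, combined with one posterior draw, gives a closed-form estimate within a factor $\sigma(a,b,c)$ of the minimum risk. No record-wise rule has a smaller factor (Theorem \ref{closed}). The estimate is itself record-wise whenever $c\ge a$, that is, whenever a wrong link costs at least as much as a missed one.

Applying the same rule to the solution of a linear program gives a factor $\rho(a,b,c)\le2$, which is the best that any polynomial-time method can guarantee for arbitrarily many files unless $\mathrm{P}=\mathrm{NP}$ (Theorem \ref{lp}). With equal costs, for example, thresholding at one half has factor $2$, while $\sigma=3/2$ and $\rho=4-2\sqrt2\approx1.17$.

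In addition, we show that for each fixed number of files this second estimate is exactly Bayes whenever exact computation is not NP-hard (Theorem \ref{exact}). For $c\ge a$, the same guarantees hold when all records are scored, as in duplicate detection (Theorem \ref{sym}). Proofs are in the appendix.

\section{The record linkage problem}

\subsection{Matchings and the loss function}

A base file $\mathbf A$ with $n_A$ records is to be linked to $K\ge1$ further files $\mathbf B_1,\dots,\mathbf B_K$. No file contains duplicates, and $n_A\le|\mathbf B_1|$, as in the two-file problem. A \emph{profile} is a set containing at most one record from each of $\mathbf B_1,\dots,\mathbf B_K$. A \emph{matching} $\bZ=(Z_1,\dots,Z_{n_A})$ is a list of pairwise disjoint profiles, where $Z_i$ holds the records that refer to the same person as record $i$ of $\mathbf A$. The loss is $\sum_iL(Z_i,\hat Z_i)$, with
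\begin{equation}\label{loss}
L(Z_i,\hat Z_i)=\begin{cases}
0,&\text{if }\hat Z_i=Z_i;\\
a,&\text{if }Z_i\ne\emptyset,\ \hat Z_i=\emptyset;\\
b,&\text{if }Z_i=\emptyset,\ \hat Z_i\neq\emptyset;\\
c,&\text{otherwise.}
\end{cases}
\end{equation}
For $K=1$ this is the loss in \cite{str}. For $K>1$ it counts a linked history as correct only if all of it is correct. The parameters $a,b,c$ are fixed and positive, and rational when running times are discussed.

All probabilities concerning $\bZ$ are posterior probabilities. We write $R(\hZ)$ for the posterior expected loss, or risk, of a matching $\hZ$, and $R^*$ for its minimum. We put
\[
s_i=\Prb(Z_i\ne\emptyset),\qquad p_{iS}=\Prb(Z_i=S)\quad(S\ne\emptyset).
\]
Our upper bounds on the risk hold for every posterior. For statements about computation and for lower bounds, the input is a \emph{sample} $\bZ^{(1)},\dots,\bZ^{(T)}$ of matchings, such as the output of a Gibbs sampler, and the posterior is its empirical distribution.

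In this notation, the rule of Sadinle and Stringham is
\begin{equation}\label{old}
\hat Z_i=\begin{cases}S,&\text{if }p_{iS}>\dfrac{b}{a+b}+\dfrac{c-a-b}{a+b}\,\Prb(Z_i\notin\{\emptyset,S\});\\ \emptyset,&\text{if there is no such }S.\end{cases}
\end{equation}

\subsection{Further developments}

Thresholding at one half was derived for quadratic loss by \cite{tl}, and a related principle underlies the centroid estimators of \cite{ham}. It remains the default in recent software \citep{flex}. \cite{bbr} point out how conservative it can be, and propose maximizing the expected $F$-score instead.

For several files, \cite{shf} summarize the posterior by shared most probable maximal matching sets. \cite{ags} extend Sadinle's three types of error to partitions and approximate the resulting Bayes estimate. Their loss differs from ours. We are not aware of earlier sharp guarantees for \eqref{loss} outside the range in which a closed form is exact.

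Our tools come from the literature on vertex cover. \cite{hoch} combined the half-integral relaxation of \cite{nt} with one class of a given colouring, and \cite{singh} did the same with a fractional colouring. Here the posterior supplies the fractional colouring. \cite{fr} showed, using a graph product, that Hochbaum's method is optimal under the Unique Games Conjecture. Our reduction for Theorem \ref{lp} is a fractional version of theirs, and uses a splitting argument of the kind found in \cite{zhu}.

\subsection{Practical issues}

Table \ref{toy} shows the difficulty for two files and $a=b=c=1$. All four pairs pass the test in \eqref{old}, so that rule does not define a matching. Raising the threshold to one half rejects all four and gives risk $2$. Either draw, reported as it stands, has risk $R^*=1$. This suggests letting a draw settle the cases that are close to one half. We will determine how close they should be.

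\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
Draw&$Z_1$&$Z_2$\\\hline
1&$\{1\}$&$\{2\}$\\
2&$\{2\}$&$\{1\}$
\end{tabular}
\caption{A toy sample in which two men cannot be told apart.}
\label{toy}
\end{table}

\section{Estimation for general loss parameters}

\subsection{Candidates}

Write $z^+=\max\{z,0\}$ and define
\[
h(s)=b(1-s)+cs,\qquad m(s)=\min\{as,h(s)\},\qquad w(s,p)=m(s)-h(s)+cp.
\]
Leaving record $i$ unlinked has expected loss $as_i$, and linking it to $S$ has expected loss $h(s_i)-cp_{iS}$. Thus $m(s_i)$ is the cost of the better of two defaults, namely no link or a link that is certainly wrong. The quantity $w(s_i,p_{iS})$ is the gain over that default. Note that $w(s,p)\le cp$, and that $m(s)=as$ if $c\ge a$.

A \emph{candidate} is a pair $v=(i,S)$, with $S\neq\emptyset$, whose gain $w_v=w(s_i,p_{iS})$ is positive. We write $p_v=p_{iS}$. Every candidate has $p_v>0$. When $c\ge a$, the candidates are the pairs that pass the test in \eqref{old}. Two distinct candidates \emph{conflict} if they share a record of any file, including $\mathbf A$. In that case $p_u+p_v\le1$.

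A conflict-free set of candidates is \emph{completed} to a matching by giving each remaining record $i$ its default. This is $\emptyset$ if $as_i\le h(s_i)$, and otherwise a single unused record of $\mathbf B_1$. The second option never arises when $c\ge a$.

Both of our estimates use the following rule. Given numbers $x_v$, a threshold $\tau\in[1/2,1]$ and a matching $\bZ'$,
\begin{equation}\label{rule}
\text{accept the candidate }v=(i,S)\text{ if }x_v>\tau,\ \text{ or if }x_v\ge1-\tau\text{ and }Z_i'=S.
\end{equation}

\subsection{A closed-form estimate}

The largest relative cost of passing up a link of probability $p<1$ is
\[
e(p)=\max_{p\le s\le1}\frac{w(s,p)^+}{m(s)-w(s,p)}.
\]
The denominator equals $b(1-s)+c(s-p)$ and is positive. For $c\ge a$ we have
\begin{equation}\label{eform}
e(p)=\left(\frac{\max\{ap/b,\ a/c\}}{1-p}-1\right)^+.
\end{equation}
With the convention $0/0=0$, put
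\begin{equation}\label{sigma}
\sigma=1+\sup_{0<p\le1/2}\frac{e(p)\,e(1-p)}{e(p)+e(1-p)}.
\end{equation}

We call a rule \emph{record-wise} if $\hat Z_i$ depends only on $i$, on the draws $Z_i^{(1)},\dots,Z_i^{(T)}$ for that record, and on a random seed shared by all records. It must return a matching for every sample. Where \eqref{old} is valid, it is a rule of this kind.

\begin{thm}\label{closed}
Let $a,b,c>0$ and $K\ge1$.
\begin{enumerate}
\item[(a)] If $\sigma=1$, set $\tau=1/2$. Otherwise draw $\tau\in[1/2,1]$ with
\[
\Prb(\tau\ge u)=\min\left\{1,\ \frac{\sigma-1}{(1-u)\,e(u)}\right\},\qquad \tfrac12\le u<1.
\]
Let $\bZ'$ be an independent posterior draw. Apply \eqref{rule} with $x_v=p_v$, and let $\hZ$ be the completion. Then $\E R(\hZ)\le\sigma R^*$ for every posterior.
\item[(b)] If $1\le\sigma'<\sigma$, there are file sizes and a sample size for which every record-wise rule has $\E R(\hZ)>\sigma'R^*$ on some sample.
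\item[(c)] We have $\sigma=1$ if and only if $b\ge a$ and $c\ge2a$. In that case $\hZ$ is given by \eqref{old} and is a Bayes estimate.
\end{enumerate}
\end{thm}

Since $(3a+b)/2\ge2a$ when $b\ge a$, part (c) contains Theorem 1 of \cite{str}. For $c\ge a$ the estimate in (a) is record-wise, so (a) and (b) identify an optimal rule of this kind. In two common situations the constant simplifies:
\begin{equation}\label{special}
\sigma=\frac12+\frac a{2b}\quad\text{if }b\le a,\ c\ge2a;\qquad\quad
\sigma=\frac12+\frac ac\quad\text{if }a\le c\le\min\{b,2a\}.
\end{equation}

\subsection{The best polynomial-time estimate}

To let records inform one another, we replace the probabilities $p_v$ by a basic optimal solution of
\begin{equation}\label{LP}
\text{maximize }\sum_vw_vx_v\quad\text{subject to}\quad x\ge0,\quad\sum_{v\text{ containing }j}x_v\le1\ \text{ for every record }j.
\end{equation}
Here $j$ ranges over all files, including $\mathbf A$. Among the sets accepted by \eqref{rule}, for $\tau\in(1/2,1)$ and $\bZ'$ in the sample, take one of largest total gain. Let $\hZ^{LP}$ be its completion. Define
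\begin{equation}\label{rho}
\rho=\sup\left\{\frac{m(s)-kp\,w(s,p)}{m(s)-\frac k2\,w(s,p)}:\ k\in\{1,2\},\ 0<p<\tfrac12,\ kp\le s\le1,\ w(s,p)>0\right\},
\end{equation}
with $\rho=1$ if the set is empty.

\begin{thm}\label{lp}
Let $a,b,c>0$, and let the number of files be part of the input.
\begin{enumerate}
\item[(a)] The estimate $\hZ^{LP}$ is computable in polynomial time, and $R(\hZ^{LP})\le\rho R^*$.
\item[(b)] If $1\le\rho'<\rho$, it is NP-hard to find a matching of risk at most $\rho'R^*$.
\item[(c)] We have $\rho\le2$, and $\rho=1$ if and only if $b\ge a$ and $c\ge2a$. For $c\ge a$,
\[
\rho=1+\left(\max\left\{0,\ \ \frac{\sqrt a-\sqrt b}{\sqrt a+\sqrt b},\ \ \sqrt{\frac{2a}{c}}-1,\ \ \frac{2a-c}{2\sqrt{ab}+\sqrt{c(2a+2b-c)}}\right\}\right)^2,
\]
where the last two entries are omitted if $c\ge2a$.
\end{enumerate}
\end{thm}

Part (b) rests on the hardness theorem of \cite{kr}, whose hypothesis, the Unique Games Conjecture, is proved in the preprint \cite{ugc}. Without that preprint, part (b) and its counterpart in Theorem \ref{sym} are conditional on the conjecture. No other statement depends on it.

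Table \ref{values} compares the guarantees. The majority rule accepts the candidates with $p_v>1/2$. Its worst case is a record whose best candidate has probability $1/2$, so its factor is $1+e(1/2)$. For $c\ge a$ this equals $\max\{1,a/b,2a/c\}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$(a,b,c)$&Majority rule&Closed form, $\sigma$&Linear program, $\rho$\\\hline
$(1,1,2)$&1&1&1\\
$(2,3,3)$&1.333&1.167&1.024\\
$(1,1,1)$&2&1.5&1.172\\
$(2,1,4)$&2&1.5&1.029\\
$(9,1,18)$&9&5&1.25
\end{tabular}
\caption{Worst-case ratio of risk to $R^*$, over all numbers of files.}
\label{values}
\end{table}

\subsection{Exact computation}

\begin{thm}\label{exact}
Fix $K$ and $a,b,c>0$. The estimate $\hZ^{LP}$ is a Bayes estimate for every sample in each of the following cases:
\begin{enumerate}
\item[(i)] $K=1$;
\item[(ii)] $K=2$ and $c\ge2a$;
\item[(iii)] $K\ge3$, $c\ge2a$ and $b\ge a$.
\end{enumerate}
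In every other case there is an $\varepsilon>0$ such that finding a matching of risk at most $(1+\varepsilon)R^*$ is NP-hard.
\end{thm}

Case (i) is the assignment problem of \cite{sad}. With four or more files in total there is no intermediate regime: for given loss parameters, either \eqref{old} always gives the Bayes estimate or the problem is NP-hard.

\subsection{Scoring every record}

Suppose now that there is no base file. The parameter is a partition of all the records, with duplicates permitted in any chosen files. Let $Z_i$ be the set of other records in the cluster of $i$, and sum \eqref{loss} over all records. For a set $S$ of at least two records, let $p_S$ be the probability that $S$ is a cluster, and put $w_S=\sum_{i\in S}w(s_i,p_S)$. The candidates are the sets with $w_S>0$, and they conflict if they intersect. In \eqref{rule}, the condition $Z_i'=S$ now means that $S$ is a cluster of the draw. Records outside the accepted candidates are left as singletons.

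\begin{thm}\label{sym}
If $c\ge a$, Theorem \ref{closed}(a) and Theorem \ref{lp}(a,b) hold in this setting with the same $\sigma$ and $\rho$. In particular, if $b\ge a$ and $c\ge2a$, the candidates are disjoint and form a Bayes estimate.
\end{thm}

\section{Implementation}

The closed-form estimate requires a tabulation of the draws for each record, followed by one pass through the candidates. Its randomness can be removed by trying every draw and every relevant threshold and keeping the result of largest gain, although the rule is then no longer record-wise. Program \eqref{LP} has at most $n_AT$ variables, and it separates over the connected components of the conflict graph.

Monte Carlo error does not grow with the number of files. Suppose the sample consists of $T$ independent draws from an underlying posterior, and let $\Delta$ denote the error of an empirical probability. Then
\[
\E|\Delta s_i|\le T^{-1/2},\qquad \E\max_S|\Delta p_{iS}|\le\Big(\sum_Sp_{iS}/T\Big)^{1/2}\le T^{-1/2}.
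\]
So the largest difference between empirical and true risk, over all matchings, has expectation at most $(a+b+2c)n_A/\sqrt T$. The empirical risk of the true Bayes estimate is unbiased for $R^*$. Hence, with risks computed under the true posterior,
\[
\E R(\hZ^{LP})\le\rho R^*+(a+b+2c)\,n_A/\sqrt T.
\]

\section{Discussion}

Loss parameters have tended to be chosen so that a threshold theorem applies. Our results give the worst-case price of choosing them freely, both for record-wise rules and for general polynomial-time methods. The second price is small near the classical range, since $\rho-1$ vanishes quadratically at its boundary.

Some questions remain. For a fixed $K\ge2$ in the hard cases of Theorem \ref{exact}, we know only that the best polynomial-time factor lies in $(1,\rho]$, unless $\mathrm P=\mathrm{NP}$. For $c<a$, our closed-form estimate needs a final allocation of unused records, and we have not determined the best strictly record-wise rule. The lower bounds concern arbitrary samples, and a particular model may produce easier ones. They also depend on scoring whole histories, since a loss that is additive over the files $\mathbf B_1,\dots,\mathbf B_K$ separates into two-file problems.

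\appendix
\section*{Appendix: Proofs}

\subsection*{Preliminaries}

For a set $I$ of candidates, write $w(I)=\sum_{v\in I}w_v$.

\begin{lem}\label{pack}
The completion of a conflict-free set $I$ exists and has risk at most $\sum_im(s_i)-w(I)$. Moreover, $R^*=\sum_im(s_i)-\max_Iw(I)$, where the maximum is over conflict-free sets.
\end{lem}
\begin{proof}
Each base record uses at most one record of $\mathbf B_1$, and $n_A\le|\mathbf B_1|$, so an unused record is available whenever one is needed. A default costs at most $m(s_i)$, and a candidate $v=(i,S)$ costs $m(s_i)-w_v$. Conversely, in any matching the pairs $(i,\hat Z_i)$ that are candidates are conflict-free, and each other record costs at least $m(s_i)$.
\end{proof}

\begin{lem}\label{feas}
If $x_u+x_v\le1$ for all conflicting $u,v$, the set accepted by \eqref{rule} is conflict-free.
\end{lem}
\begin{proof}
If $x_u>\tau$ and $v$ conflicts with $u$, then $x_v<1-\tau\le\tau$, so $v$ is rejected. Two candidates accepted through $\bZ'$ do not conflict, because $\bZ'$ is a matching.
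\end{proof}

\begin{lem}\label{mono}
The function $\phi(p)=(1-p)e(p)$ is continuous and nondecreasing on $[0,1)$. We have $e(1/2)=0$ if and only if $b\ge a$ and $c\ge2a$. If $c\ge a$, then \eqref{eform} holds.
\end{lem}
\begin{proof}
Substitute $s=1-\theta(1-p)$ with $\theta\in[0,1]$, and put $D_\theta=b\theta+c(1-\theta)$. Then $m(s)-w(s,p)=(1-p)D_\theta$, and
\[
\phi(p)=\max_{0\le\theta\le1}\frac{\big(\min\{a-a\theta(1-p)-(1-p)D_\theta,\ cp\}\big)^+}{D_\theta}.
\]
The expression maximized is jointly continuous, and nondecreasing in $p$. At $p=1/2$ it vanishes for all $\theta$ exactly when $2a-a\theta\le D_\theta$ on $[0,1]$. This inequality is affine in $\theta$, so it is equivalent to $c\ge2a$ and $b\ge a$. If $c\ge a$, the first entry of the minimum is the smaller. Its ratio to $D_\theta$ is linear-fractional in $\theta$, so it is maximized at $\theta=0$ or $\theta=1$. This gives \eqref{eform}.
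\end{proof}

\subsection*{Proof of Theorem \ref{closed}}

Put $\delta=\sigma-1$. By Lemma \ref{mono}, $e$ is nondecreasing. Each term of the supremum in \eqref{sigma} is at most $e(p)$, and the term at $p=1/2$ is $e(1/2)/2$. Hence
\[
\phi(1/2)=e(1/2)/2\le\delta\le e(1/2).
\]

\emph{Part (c).} The first assertion follows from this display and Lemma \ref{mono}. If $\delta=0$, then $e(p)=0$ for $p\le1/2$, so every candidate has $p_v>1/2$. No two candidates conflict, and all are accepted at $\tau=1/2$. Since $c\ge a$, the completion is \eqref{old}. It is a Bayes estimate by Lemma \ref{pack}.

\emph{Part (a).} We may assume $\delta>0$, so that $\phi(1/2)>0$. The function $Q(u)=\min\{1,\delta/\phi(u)\}$ is continuous and nonincreasing on $[1/2,1)$, and $Q(1/2)=1$. It therefore defines a distribution for $\tau$, with an atom at $1$. The accepted set is conflict-free by Lemma \ref{feas}.

Let $g(p)$ be the probability that a candidate of probability $p$ is accepted. Then $g(1)=1$. We claim that
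\begin{equation}\label{key}
(1-g(p))\,e(p)\le\delta\qquad(0<p<1).
\end{equation}
If $p>1/2$, then $1-g(p)=(1-p)Q(p)$, so the left side is $Q(p)\phi(p)\le\delta$.

If $p\le1/2$, then $g(p)=pQ(1-p)$, and there are two cases. When $Q(1-p)=1$, the left side is $\phi(p)\le\phi(1/2)\le\delta$. Otherwise $g(p)=\delta/e(1-p)$, and \eqref{key} rearranges to
\[
e(p)e(1-p)\le\delta\,\big(e(p)+e(1-p)\big),
\]
which holds by \eqref{sigma}.

For each record $i$, let $w_i$ be the largest gain of one of its candidates, or $0$ if it has none. By Lemma \ref{pack}, $R^*\ge\sum_i(m(s_i)-w_i)$. If $w_i>0$ is attained by a candidate of probability $p$, the expected cost of record $i$ under our rule is at most
\[
m(s_i)-g(p)w_i=m(s_i)-w_i+(1-g(p))w_i\le(1+\delta)(m(s_i)-w_i),
\]
by \eqref{key} and the definition of $e$. If $w_i=0$, the cost is at most $m(s_i)$. Summing over $i$ proves (a).

\emph{Part (b).} By continuity, we can choose rationals $p_1,p_2\in(0,1)$ with $p_1+p_2=1$, and rationals $s_i\in[p_i,1]$, with the following property. Writing $w_i=w(s_i,p_i)$ and $e_i=w_i/(m(s_i)-w_i)$, both $e_i$ are positive and
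\[
\frac{e_1e_2}{e_1+e_2}>\sigma'-1.
\]
Let $T$ be a large common denominator of $p_1,p_2,s_1,s_2$. Take $n_A=2$ and $|\mathbf B_1|=2T+1$, and fix $j\in\mathbf B_1$.

Consider the sample in which $Z_1=\{j\}$ in the first $p_1T$ draws and $Z_2=\{j\}$ in the rest. In $(s_i-p_i)T$ of its other draws, record $i$ is matched to a record of $\mathbf B_1$ that appears nowhere else. In its remaining draws it is unmatched. Let $g_i$ be the probability that a given record-wise rule sets $\hat Z_i=\{j\}$. Since the output is a matching, $g_1+g_2\le1$. Hence for some $i$,
\[
(1-g_i)e_i\ge\frac{e_1e_2}{e_1+e_2}.
\]

Now change the sample by making the other record unmatched in every draw. This does not change $g_i$. In the new sample $R^*\le m(s_i)-w_i$, and every decision for record $i$ other than $\{j\}$ costs at least $m(s_i)-c/T$. Therefore
\[
\E R(\hZ)\ge m(s_i)-g_iw_i-c/T=(m(s_i)-w_i)\big(1+(1-g_i)e_i\big)-c/T.
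\]
This exceeds $\sigma'R^*$ for all large $T$, uniformly over rules. \qed

\emph{Verification of \eqref{special}.} Put $q=1-p$, and consider the values $p\le1/2$ with $e(p)>0$. In the first case, put $\kappa=a/b$ and $z=p/q+q/p$. By \eqref{eform}, the term in \eqref{sigma} is $(\kappa^2+1-\kappa z)/(\kappa z-2)$, which decreases in $z$. In the second case, put $\kappa=a/c$. The term is then $(\kappa^2-\kappa+pq)/(\kappa-2pq)$, which increases in $pq$. Both are largest at $p=1/2$, where they equal $e(1/2)/2$.

\subsection*{Proof of Theorem \ref{lp}(a)}

Let $\tau$ be uniform on $(1/2,1)$, and let $\bZ'$ be an independent posterior draw. A candidate $v$ is accepted by \eqref{rule} with probability $f(x_v,p_v)$, where
\[
f(x,p)=(2x-1)^++2p\min\{x,1-x\}.
\]
As a function of $x$, this is affine on $[0,1/2]$ and on $[1/2,1]$. It takes the values $0$, $p$ and $1$ at $x=0$, $1/2$ and $1$.

\begin{lem}\label{row}
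Let $s\in[0,1]$, and let finitely many $p_j>0$ satisfy $\sum_jp_j\le s$ and $w_j:=w(s,p_j)>0$. If $x_j\ge0$ and $\sum_jx_j\le1$, then
\[
m(s)-\sum_jw_jf(x_j,p_j)\le\rho\Big(m(s)-\sum_jw_jx_j\Big).
\]
\end{lem}
\begin{proof}
Divide the simplex into polytopes by confining each $x_j$ to $[0,1/2]$ or to $[1/2,1]$. Both sides are affine on each polytope, so it suffices to check vertices. At a vertex, all coordinates but at most one lie in $\{0,1/2,1\}$. An exceptional coordinate would be determined by $\sum_jx_j=1$, so it too would be a multiple of $1/2$. Up to relabelling, four cases remain.

If $x=0$ or $x=(1,0,\dots,0)$, the left side equals the bracket on the right. That bracket is nonnegative, and $\rho\ge1$.

If $x=(1/2,0,\dots,0)$, we need $m(s)-p_1w_1\le\rho(m(s)-w_1/2)$. This is immediate if $p_1\ge1/2$, and otherwise follows from \eqref{rho} with $k=1$.

If $x=(1/2,1/2,0,\dots,0)$, put $p=(p_1+p_2)/2\le s/2$. Since $w(s,\cdot)$ is affine and increasing, $\bar w:=w(s,p)$ equals $(w_1+w_2)/2$, and $p_1w_1+p_2w_2\ge2p\bar w$. It thus suffices that $m(s)-2p\bar w\le\rho(m(s)-\bar w)$. This is immediate if $p=1/2$, and otherwise follows from \eqref{rho} with $k=2$.
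\end{proof}

Let $x$ solve \eqref{LP}. The indicator of any conflict-free set is feasible, so $R^*\ge\sum_im(s_i)-\sum_vw_vx_v$ by Lemma \ref{pack}. The accepted set $I$ is conflict-free by Lemma \ref{feas}. Applying Lemma \ref{row} to the candidates of each base record and summing gives
\[
\sum_im(s_i)-\E w(I)\le\rho R^*.
\]
The best choice of $\tau$ and $\bZ'$ does at least as well as this average, so $R(\hZ^{LP})\le\rho R^*$ by Lemma \ref{pack}. Finally, the accepted set changes only when $\tau$ crosses one of the numbers $\max\{x_v,1-x_v\}$. So polynomially many choices need to be tried. \qed

\subsection*{Proof of Theorem \ref{lp}(c)}

Abbreviate $m=m(s)$ and $w=w(s,p)$. The ratio in \eqref{rho} equals
\begin{equation}\label{excess}
1+(1-2p)\,\frac{kw}{2m-kw}.
\end{equation}
We have $m-w\ge c(s-p)\ge(k-1)cp\ge(k-1)w$, so $kw\le m$. Thus \eqref{excess} lies in $(1,2)$. It follows that $\rho\le2$, and that $\rho=1$ exactly when $e(p)=0$ for all $p<1/2$. By Lemma \ref{mono}, this means $b\ge a$ and $c\ge2a$.

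Now let $c\ge a$, so that $m=as$. For fixed $k$ and $p$, \eqref{excess} increases with $kw/m$, and $w/m$ is monotone in $s$. We may therefore take $s=kp$ or $s=1$. When $s=1$, the choice $k=2$ is the better one. This leaves three cases.

\emph{Case $k=1$, $s=p$.} Here $w>0$ means $p>b/(a+b)$, which requires $b<a$. The ratio is $2(a+b)/\big(a/(1-p)+b/p\big)$. It is largest at the admissible point $p=\sqrt b/(\sqrt a+\sqrt b)$, where it equals $1+(\sqrt a-\sqrt b)^2/(\sqrt a+\sqrt b)^2$.

\emph{Case $k=2$, $s=1$.} Put $q=1-p$ and $\kappa=a/c$. The admissible range is $1/2<q<\kappa$, which requires $c<2a$. The ratio minus one is $2\kappa+1-2q-\kappa/q$. Its maximum, at $q=\sqrt{\kappa/2}$, is $(\sqrt{2\kappa}-1)^2$.

\emph{Case $k=2$, $s=2p$.} Put $d=c/2$ and $y=(1-s)/s$. The admissible range is $0<y<(a-d)/b$, which again requires $c<2a$. The ratio minus one is
\[
\psi(y)=\frac{y(a-d-by)}{(1+y)(d+by)},
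\]
which vanishes at both endpoints. The equation $\psi(y)=t$ is the quadratic
\[
b(1+t)y^2-\big(a-d-t(b+d)\big)y+td=0.
\]
It has two distinct roots for $0<t<\max\psi$, and a double root at $t=\max\psi$. So $\max\psi$ is the smallest positive zero of the discriminant
\[
(b-d)^2t^2-2(X+Y)t+(a-d)^2,\qquad X=ab,\quad Y=d(a+b-d).
\]
Since $(a-d)(b-d)=X-Y$, that zero is $(a-d)^2/(\sqrt X+\sqrt Y)^2$. This is the square of the last entry in the theorem. \qed

\subsection*{Encoding a graph as a sample}

Write $\alpha(G)$ for the independence number of a simple graph $G$. Suppose the edges of $G$ are properly coloured with colours from $\{0,1,\dots,K\}$. The edges of colour $0$ split the vertices into $n$ \emph{groups}, each a single vertex or an adjacent pair. Suppose also that each vertex $v$ carries a set $U_v\subset\{1,\dots,T\}$ of size $pT$, and that adjacent vertices carry disjoint sets.

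\begin{lem}\label{enc}
Let $s\le1$ be such that $sT$ is an integer, $w:=w(s,p)>0$, and $kp\le s$ for each group size $k$ that occurs. One can construct in polynomial time a sample of size $T$, with $n_A=n$ and $K$ further files, such that
\[
R^*\le n\,m(s)-w\,\alpha(G).
\]
Moreover, from any matching $\hZ$ one can read off an independent set $J$ of $G$ with
\[
R(\hZ)\ge n\,m(s)-w|J|-nc/T.
\]
\end{lem}
\begin{proof}
The base records are the groups. Each vertex $v$ receives a profile $S_v$ with one record from each $\mathbf B_l$. If $v$ lies on an edge of colour $l\geq1$, this record is shared with the other endpoint of that edge. Otherwise it is private to $v$.

In draw $t$, a group is matched to $S_v$ if it contains a vertex $v$ with $t\in U_v$. In $(s-kp)T$ of its other draws, a group of size $k$ is matched to a new record of $\mathbf B_1$, used only once. In the remaining draws it is unmatched. Each draw is a matching, since the vertices with $t\in U_v$ form an independent set. Also $|\mathbf B_1|\ge n$, after adding unused records if necessary.

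Every base record has $s_i=s$. Each vertex gives a candidate of probability $p$ and gain $w$, and two of these conflict exactly when the vertices are adjacent. Any other candidate has probability $1/T$, and so has gain at most $c/T$. The first inequality follows from Lemma \ref{pack}. For the second, let $J$ consist of the vertices $v$ whose group is linked to $S_v$ in $\hZ$.
\end{proof}

\subsection*{Proof of Theorem \ref{lp}(b)}

We use the theorem of \cite{kr}, together with \cite{ugc}. For every $\eta>0$, it is NP-hard to distinguish $N$-vertex graphs $H$ with $\alpha(H)\ge(1/2-\eta)N$ from those with $\alpha(H)\le\eta N$.

We may assume that $H$ comes with a perfect matching. Indeed, the vertices missed by a maximal matching are independent. If there are more than $\eta N$ of them, the instance is already decided. Otherwise we delete them, which at most doubles $\eta$.

Choose $k\in\{1,2\}$ and rational $p,s$, admissible in \eqref{rho}, whose ratio exceeds $\rho'$. Let $T$ be a large even integer such that $pT$ and $sT$ are integers. For $u\in\mathbb Z_T$, let $U_u=\{u,\dots,u+pT-1\}$. Let $C$ be the graph on $\mathbb Z_T$ in which two vertices are adjacent if these arcs are disjoint.

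By the circle lemma of \cite{kat}, $\alpha(C)\le pT$. To recall the proof, suppose an independent set contains $0$. Its other members then lie in the pairs $\{l,l-pT\}$ with $1\le l<pT$, and each such pair is an edge because $p<1/2$.

Let $G$ have vertex set $V(H)\times\mathbb Z_T$, with $(y,u)$ adjacent to $(y',u')$ if $yy'$ is an edge of $H$ and $uu'$ is an edge of $C$. Give $(y,u)$ the set $U_u$. We claim that
\begin{equation}\label{prod}
T\alpha(H)\le\alpha(G)\le pTN+T\alpha(H).
\end{equation}
For the first inequality, take the product of an independent set of $H$ with $\mathbb Z_T$.

For the second, let $J$ be independent in $G$. Call $(y,u)\in J$ \emph{paired} if $(y,u')\in J$ for some neighbour $u'$ of $u$ in $C$. For fixed $y$, the unpaired elements form an independent set of $C$, so there are at most $pTN$ unpaired elements in all. For fixed $u$, the paired elements form an independent set of $H$. Indeed, suppose $(y,u)$ and $(y',u)$ are paired and $yy'$ is an edge. Then $J$ contains some $(y,u')$ adjacent to $(y',u)$, which is impossible. So there are at most $T\alpha(H)$ paired elements, and \eqref{prod} follows.

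If $k=2$, give colour $0$ to the edges joining $(y,u)$ to $(y',u+T/2)$, where $yy'$ runs over the perfect matching of $H$. These edges form a perfect matching of $G$. If $k=1$, do not use colour $0$. Give every remaining edge its own colour.

Lemma \ref{enc} now yields a sample with $n=NT/k$. Writing $w=w(s,p)$, we obtain from \eqref{prod} that
\begin{align*}
\alpha(H)\ge(\tfrac12-\eta)N&\ \Longrightarrow\ R^*/n\le m(s)-kw(\tfrac12-\eta),\\
\alpha(H)\le\eta N&\ \Longrightarrow\ R^*/n\ge m(s)-kw(p+\eta)-c/T.
\end{align*}
For sufficiently small $\eta$ and sufficiently large $T$, both constant, the second bound exceeds $\rho'$ times the first. The risk of a given matching can be computed exactly. A matching of risk at most $\rho'R^*$ would therefore distinguish the two cases. \qed

\subsection*{Proof of Theorem \ref{exact}}

If the solution $x$ of \eqref{LP} is integral, then \eqref{rule} accepts exactly $\{v:x_v=1\}$ for every $\tau\in(1/2,1)$. The estimate is then Bayes by Lemma \ref{pack}. We check integrality in each case.

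In case (i), the constraint matrix is the incidence matrix of a bipartite graph, which is totally unimodular.

In case (ii), a candidate $(i,S)$ satisfies $cp_{iS}>(c-a)s_i\ge cs_i/2$. So each base record has at most one candidate, and its constraint is just an upper bound on one variable. In the remaining constraints, each column has at most one $1$ among the rows of $\mathbf B_1$ and at most one among those of $\mathbf B_2$. The matrix is again totally unimodular.

In case (iii) there are no conflicts, so $x_v=1$ for all $v$.

For hardness we use the APX-completeness of independent set in cubic graphs \citep{ak}. Since $\alpha(H)\ge N/4$ for a cubic graph $H$ on $N$ vertices, there is an $\varepsilon_0>0$ such that finding an independent set of size at least $\alpha(H)-\varepsilon_0N$ is NP-hard.

Fix $\ell\ge1$, and form $G$ by replacing each edge of $H$ with a path of $2\ell+1$ edges, as in \cite{pol}. Then $G$ has $(1+3\ell)N$ vertices. An independent set of $H$ extends to one of $G$ by adding $\ell$ vertices on each path. Conversely, an independent set $J$ of $G$ has at most $\ell$ interior vertices on each path, and at most $\ell-1$ if it contains both ends. Deleting one end of each path of the latter kind leaves an independent set of $H$ of size at least $|J|-\ell|E(H)|$. Thus any independent set of $G$ yields one of $H$ that is no further from the optimum.

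The graph $G$ has a proper edge colouring with three colours. To obtain one, use different colours at each original vertex and colour the interior edges of the paths greedily.

Next, label the vertices along each path $0,1,\dots,2\ell,0$. Give a vertex labelled $j$ the set $\{j\ell,\dots,j\ell+\ell-1\}\subset\mathbb Z_{2\ell+1}$. Adjacent vertices receive disjoint sets, each of density $p=\ell/(2\ell+1)$. By replicating elements, we may take $T$ to be any multiple of $2\ell+1$.

The cases not covered by (i)--(iii) are the following two.
\begin{itemize}
\item If $K\ge2$ and $c<2a$, use the colours $0,1,2$ and take $s=1$. Then $w=\min\{a-c(1-p),\,cp\}$.
\item If $K\ge3$ and $b<a$, use the colours $1,2,3$ and take $s=p$. Then $w=\min\{ap-b(1-p),\,cp\}$.
\end{itemize}
In both, $w>0$ for a sufficiently large constant $\ell$, so Lemma \ref{enc} applies, with $n\le(1+3\ell)N$ and $R^*\le an$. A matching of risk at most $(1+\varepsilon)R^*$ gives an independent set $J$ with
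\[
\alpha(G)-|J|\le(\varepsilon a+c/T)(1+3\ell)N/w.
\]
For small $\varepsilon$ and large constant $T$, this is at most $\varepsilon_0N$. \qed

\subsection*{Proof of Theorem \ref{sym}}

Since $c\ge a$, the risk of a partition is $\sum_im(s_i)-\sum_Sw_S$, where $S$ ranges over its clusters of size at least two. Candidates have $p_S>0$, so they respect any restrictions on duplicates. Hence the formula for $R^*$ in Lemma \ref{pack} remains valid, as does Lemma \ref{feas}. Divide the gain of each candidate among its members by setting
\[
w'_{iS}=w_S\,\frac{w(s_i,p_S)^+}{\sum_{j\in S}w(s_j,p_S)^+}.
\]
Then $\sum_{i\in S}w'_{iS}=w_S$ and $0\le w'_{iS}\le w(s_i,p_S)^+$.

The proof of Theorem \ref{closed}(a) uses the record-level inequality $(1-g(p))w\le\delta(m-w)$. This remains true when $w$ is decreased, so the proof applies with the gains $w'_{iS}$. If $\sigma=1$, every candidate has $p_S>1/2$, which gives the last assertion of the theorem.

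Similarly, Lemma \ref{row} can be written as
\[
\sum_jw_j\big(\rho x_j-f(x_j,p_j)\big)\le(\rho-1)m(s).
\]
Apply it after setting to zero those $x_j$ whose bracket is negative. This shows that the inequality holds with each bracket replaced by its positive part, and hence with any smaller nonnegative weights in place of $w_j$. Theorem \ref{lp}(a) follows as before.

For hardness, take a sample from the proof of Theorem \ref{lp}(b), with $n$ base records and $N_B$ other records. Replace each base record by $M$ copies, placed in $M$ files. In each draw, if $Z_i\ne\emptyset$, the copies of $i$ and the records of $Z_i$ form one cluster. All other records are singletons. Converting a Bayes matching in the same way shows that the new minimum risk is at most $MR^*+N_B\max\{a,b,c\}$.

Conversely, given a partition, set $\hat Z_i=S$ if all the copies of $i$ together with a nonempty profile $S$ form a cluster. Otherwise set $\hat Z_i=\emptyset$. In the first case each copy has the same expected loss as $\hat Z_i$. In the second, each copy is either a singleton or in a cluster of probability zero, and so costs at least $as_i$. The risk of the partition is therefore at least $MR(\hZ)$.

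Finally, $R^*\ge n(m(s)-w(s,p))\ge n\min\{b,c\}/2$. A polynomially large $M$ thus makes $N_B\max\{a,b,c\}$ an arbitrarily small fraction of $MR^*$. A factor below $\rho$ for partitions would then give a factor below $\rho$ for matchings. \qed

\end{document}
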